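\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RT}{{\mathbb R^3}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}

\begin{document}
\title[Schr\"odinger-Born-Infeld system]{On the nonlinear Schr\"odinger-Born-Infeld system:\\ sharp existence range and nonradial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in $\RT$ the Schr\"odinger-Born-Infeld system
\[
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u,\\
-\operatorname{div}\big(\n\phi/\sqrt{1-|\n\phi|^2}\big)=u^2,
\end{cases}
\]
with $\omega\ge0$, $q\ne0$ and $p\in(2,6)$. For $\omega=q=1$, Azzollini, Pomponio and Siciliano left open the case of small $p$ and the existence of nonradial solutions. We show that their system has a nontrivial solution if and only if $p>18/7$. In this whole range, for all $q\neq0$ and all $\omega\ge0$, zero mass included, we find infinitely many radial solutions and infinitely many positive solutions that are not radial about any point. The proofs rest on lower bounds for the Born-Infeld energy and potential.
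\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Born and Infeld \cite{BI34} proposed a nonlinear electrodynamics in which the electrostatic field is bounded and a point charge has finite energy. In units where the bound is $1$, the potential of a charge distribution $\rho$ obeys
\begin{equation}\label{BI}
-\operatorname{div}\Big(\frac{\n\phi}{\sqrt{1-|\n\phi|^2}}\Big)=\rho\qquad\text{in }\RT
\end{equation}
in place of the Poisson equation. For $\rho=M\delta_0$, $M\ge0$, the solution is $\Phi_M(|x|)$, where
\[
\Phi_M(r):=\int_r^\infty\frac{M\,ds}{\sqrt{M^2+16\pi^2s^4}},\qquad
\Phi_M(0)=\gamma\sqrt M,\qquad
\gamma:=\frac1{2\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt{1+s^4}}\le\frac1{\sqrt\pi}.
\]
Thus the potential at the charge is finite and grows only like the square root of the charge.

Azzollini, Pomponio and Siciliano \cite{APS19} coupled this field with a nonlinear Schr\"odinger field. Electrostatic standing waves then solve
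\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u,\\[1mm]
-\operatorname{div}\Big(\dfrac{\n\phi}{\sqrt{1-|\n\phi|^2}}\Big)=u^2,
\end{cases}\qquad\text{in }\RT,
\end{equation}
where $\omega$ is the frequency and $q\ne0$ the coupling constant. They take $\omega=q=1$ and write the nonlinearity as $|u|^{p-1}u$. In our notation, they obtain a radial ground state for $7/2<p<6$, and they leave open two problems: smaller exponents, and the existence of nonradial solutions. Liu and Siciliano \cite{LS21} reached $3<p<6$ and proved multiplicity, again among radial functions. As far as we know, this is the widest range obtained without a smallness condition on the coupling, and no nonradial solution has been found. For the coupling with the Klein-Gordon equation see \cite{Y10,CCMV26}, and for \eqref{BI} with a prescribed charge see \cite{BDP16,BIMM24,DM26}.

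The value $p=3$ is a true threshold in Maxwell's theory. If the second equation is replaced by $-\Delta\phi=u^2$ and $\omega=q=1$, Ruiz \cite{R06} showed that nontrivial solutions exist for $3<p<6$ and do not exist for $2<p\le3$. For the zero mass case $\omega=0$, he later worked in the space of functions with finite Coulomb energy, and used a lower bound for that energy to control radial functions in $L^p$, $p>18/7$ \cite{R10}. Caponio, d'Avenia, Pomponio, Siciliano and Yang \cite{CDPSY25} carried this approach over to the Bopp-Podolsky energy, which has no scaling homogeneity (see also \cite{PY25}). They construct the potential of a finite energy charge by monotone truncation, let a lower bound for the energy replace the missing mass, and reach $\omega=0$ from $\omega>0$. Their existence theorem covers $3<p<6$.

Here we apply the idea of \cite{CDPSY25} to \eqref{P}, whose field equation has no kernel at all, and we answer both questions of \cite{APS19}.

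Some definitions are needed first. Let
\[
X:=\{\psi\in D^{1,2}(\RT):\|\n\psi\|_\infty\le1\},\qquad
L(\psi):=\int_\RT\big(1-\sqrt{1-|\n\psi|^2}\big)\,dx .
\]
The \emph{Born-Infeld energy} of a nonnegative Radon measure $\rho$ is
\begin{equation}\label{defB}
\B(\rho):=\sup_{0\le\psi\in X}F_\rho(\psi),\qquad F_\rho(\psi):=\int_\RT\psi\,d\rho-L(\psi).
\end{equation}
When it is finite, the supremum is attained at a unique function $\phi_\rho$ (Proposition \ref{max}). We set
\[
\NN(u):=\|\n u\|_2^2+\B(u^2),\qquad \E:=\{u\in D^{1,2}(\RT):\NN(u)<+\infty\}.
\]
A \emph{weak solution} of \eqref{BI} is a function $\phi\in X$ with $(1-|\n\phi|^2)^{-1/2}\in L^1_{\rm loc}$ that satisfies \eqref{BI} in distributions. A \emph{solution} of \eqref{P} is a pair $(u,\phi)\in(\E\cap L^p)\times X$, with $u\in L^2$ if $\omega>0$, that satisfies the first equation in distributions and the second in this weak sense. For $\omega>0$ the condition on $u$ simply means $u\in H^1(\RT)$.

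Our first group of results concerns the energy and the class $\E$.

\begin{thm}\label{Tlow}
Let $\rho\ge0$ and $\B(\rho)\le N$, with $0<N<+\infty$. For every ball $B_R(x)$, the charge $M=\rho(B_R(x))$ satisfies
\begin{equation}\label{low1}
M\le35\,N^{1/2}\max\{R,N^{1/3}\}^{1/2}
\end{equation}
and
\begin{equation}\label{low2}
\phi_\rho(x)\ge\Phi_M(2R).
\end{equation}
\end{thm}

\begin{thm}\label{Temb}
Let $p\in(18/7,6)$. If $u\in\E_r$ and $\NN(u)\le N$, then, for all $R>0$,
\begin{equation}\label{tail}
\int_{|x|>R}|u|^p\,dx\le C\,N^{\frac{3p-2}8}\big(R+N^{1/3}\big)^{\frac{p+2}8}R^{2-p}.
\end{equation}
Every subset of $\E_r$ on which $\NN$ is bounded is relatively compact in $L^p(\RT)$.
\end{thm}

The second group concerns \eqref{P}. The nonexistence result assumes neither symmetry nor a sign.

\begin{thm}\label{Tnon}
Let $p\in(2,18/7]$, $\omega>0$ and
\begin{equation}\label{qlarge}
q^2\ge\max\Big\{\omega^{\frac{2(p-3)}{p-2}},\ \omega^{\frac{7p-18}{4(p-2)}}\Big\}.
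\end{equation}
Then \eqref{P} has only the trivial solution.
\end{thm}

\begin{thm}\label{Trad}
Let $p\in(18/7,6)$, $\omega\ge0$ and $q\ne0$. Then \eqref{P} has a sequence of radial solutions with $\|u_n\|_p\to+\infty$. If $\omega>0$ or $p>3$, it has a positive radial solution. If $\omega>0$, there is a solution of least action among the nontrivial radial ones.
\end{thm}

Let $Q\in H^1(\RT)$ be the positive radial solution of $-\Delta Q+Q=Q^{p-1}$.

\begin{thm}\label{Tbump}
Let $p\in(18/7,6)$, $\omega\ge0$ and $q\ne0$. For every sufficiently large integer $k$, system \eqref{P} has a solution with $0<u_k\in H^1(\RT)$ which is not radial about any point. More precisely, with
\[
\lambda_k:=\big(q^4\gamma^2\|Q\|_2^2\,k\big)^{\frac{2(p-2)}{7p-18}},
\]
there are points $x_1,\dots,x_k$, depending on $k$, such that, as $k\to+\infty$,
\[
\min_{i\ne j}|x_i-x_j|\to+\infty,\qquad
\Big\|\lambda_k^{-\frac1{p-2}}u_k\big(\cdot/\sqrt{\lambda_k}\big)-\sum_{j=1}^kQ(\cdot-x_j)\Big\|_\infty\to0 .
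\]
\end{thm}

Since \eqref{qlarge} holds for $\omega=q=1$, we obtain the following answer for the system of \cite{APS19}.

\begin{cor}
Let $\omega=q=1$ and $p\in(2,6)$. Then \eqref{P} has a nontrivial solution if and only if $p>18/7$. In that case it has infinitely many radial solutions and infinitely many nonradial positive solutions, distinct up to isometries.
\end{cor}

In particular, for $18/7<p\le3$ this system has infinitely many positive solutions, while its Maxwell counterpart has none. We make no claim for $p\le18/7$ when $\omega=0$ or when \eqref{qlarge} fails.

The exponent $18/7$ appears for two different reasons. In Theorem \ref{Temb}, as in \cite{R10,CDPSY25}, it comes from the Coulomb behaviour at large distances. In Theorem \ref{Tnon} it comes from strong fields. Indeed, a concentrated charge $u^2$ has energy close to $\frac23\gamma\|u\|_2^3$. Along
\begin{equation}\label{ut}
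u_t:=t^{7/2}u(t\,\cdot),
\end{equation}
both $\|u_t\|_2^3$ and $\|\n u_t\|_2^2$ grow like $t^6$, whereas $\|u_t\|_p^p$ grows like $t^{7p/2-3}$, which is faster exactly when $p>18/7$.

For $p\le3$ the Nehari and Pohozaev identities alone do not bound approximate solutions. We therefore use \eqref{low1} a second time, to show that an unbounded sequence would behave like a point charge. For Theorem \ref{Tbump} we maximize a reduced energy over the positions of many bumps. This device, and the comparison of configurations by moving a single bump, are due to Lin, Ni and Wei \cite{LNW07}, Cerami, Passaseo and Solimini \cite{CPS13}, and Ao and Wei \cite{AW14}. Here the potential is an unknown too, and we include it among the variables being maximized. In this way we never have to linearize \eqref{BI}.

Section \ref{S2} deals with equation \eqref{BI}. Theorems \ref{Tlow} and \ref{Temb} are proved in Sections \ref{S3} and \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} contain the proofs of Theorems \ref{Tnon}, \ref{Trad} and \ref{Tbump}.

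The following conventions are used throughout:
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\RT)$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\RT)$;
\item $B_R(x)$ is an open ball, $B_R=B_R(0)$, and integrals without a domain are over $\RT$;
\item a subscript $r$ on a class of functions selects the radial ones, and $s_+=\max\{s,0\}$;
\item $C$ and $c$ are positive constants that may change at each occurrence.
\end{itemize}

\section{The equation for the potential}\label{S2}

Most facts in this section are known, in slightly different settings, from \cite{BDP16,APS19}. We prove them for charges of finite energy, using truncation as in \cite[Section 2]{CDPSY25}.

The function $\ell(e)=1-\sqrt{1-|e|^2}$ is a power series in $|e|^2$ with positive coefficients. Hence, on the closed unit ball, $\frac12|e|^2\le\ell(e)\le|e|^2$, the function $\ell(e)-\frac12|e|^2$ is convex, and $\ell(te)\le t^2\ell(e)$ for $t\in[0,1]$.

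If $\psi$ is $2$-Lipschitz and $|\psi(x)|=h$, then $|\psi|\ge h/2$ on $B_{h/4}(x)$, so $h^9\le C\int_{B_{h/4}(x)}\psi^6$. Therefore the elements of $X$ vanish at infinity and, by the Sobolev inequality,
\begin{equation}\label{sup}
\|\psi_1-\psi_2\|_\infty^3\le C\|\n(\psi_1-\psi_2)\|_2^2\qquad\text{for }\psi_1,\psi_2\in X .
\end{equation}
If $\B(\rho)<+\infty$, then $X\subset L^1(\rho)$, because $|\psi|\in X$ whenever $\psi\in X$. In that case the sign restriction in \eqref{defB} can be dropped.

\begin{prop}\label{max}
Every finite measure $\rho\ge0$ has finite energy. If $\B(\rho)<+\infty$, then $F_\rho$ has a unique maximizer $\phi_\rho\ge0$ in $X$, and
\begin{equation}\label{conc}
F_\rho(\psi)\le\B(\rho)-\tfrac12\|\n(\psi-\phi_\rho)\|_2^2\qquad\text{for all }\psi\in X .
\end{equation}
Moreover, with $W(\rho):=\int\phi_\rho\,d\rho$,
\begin{equation}\label{LBW}
L(\phi_\rho)\le\B(\rho)\le W(\rho)\le2\B(\rho),
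\end{equation}
and $\rho_1\le\rho_2$ implies $\phi_{\rho_1}\le\phi_{\rho_2}$.
\end{prop}

\begin{proof}
Suppose first that a maximizer $\phi$ exists. For $t\in(0,1)$,
\[
F_\rho(\phi)\ge F_\rho((1-t)\phi+t\psi)\ge(1-t)F_\rho(\phi)+tF_\rho(\psi)+\tfrac12t(1-t)\|\n(\psi-\phi)\|_2^2 .
\]
Letting $t\to0$ gives \eqref{conc}, hence uniqueness and $\phi=|\phi|$. From $F_\rho(t\phi)\le F_\rho(\phi)$ we get $(1-t^2)L(\phi)\le(1-t)W(\rho)$. So $2L(\phi)\le W(\rho)=\B(\rho)+L(\phi)$, which gives \eqref{LBW}. If $\rho_1\le\rho_2$ have maximizers $\phi_1,\phi_2$, then
\[
F_{\rho_1}(\min\{\phi_1,\phi_2\})+F_{\rho_2}(\max\{\phi_1,\phi_2\})=\B(\rho_1)+\B(\rho_2)+\int(\phi_1-\phi_2)_+\,d(\rho_2-\rho_1),
\]
and uniqueness forces $\phi_1\le\phi_2$.

If $\rho$ is finite, \eqref{sup} gives $F_\rho\le C\rho(\RT)L^{1/3}-L$. Thus $\B(\rho)<+\infty$, and a maximizing sequence is bounded in $D^{1,2}\cap L^\infty$. A subsequence converges weakly and locally uniformly. Its limit is a maximizer, by dominated convergence and the convexity of $L$.

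In general, let $\rho_n$ be the restriction of $\rho$ to $B_n$. The functions $\phi_{\rho_n}$ increase and satisfy $L(\phi_{\rho_n})\le\B(\rho)$, so they converge to some $\phi\in X$. By monotone convergence, $\B(\rho_n)\to\B(\rho)$ and $W(\rho_n)\to\int\phi\,d\rho$. Hence $F_\rho(\phi)\ge\B(\rho)$.
\end{proof}

By a change of variables, for $s>0$,
\begin{equation}\label{scal}
\phi_{s^{-1}\rho(\cdot/s)}=s\,\phi_\rho(\cdot/s),\qquad \B\big(s^{-1}\rho(\cdot/s)\big)=s^3\B(\rho).
\end{equation}

\begin{prop}\label{weak}
Let $\B(\rho)<+\infty$.
\begin{itemize}
\item[(i)] Every weak solution of \eqref{BI} equals $\phi_\rho$.
\item[(ii)] If $\rho$ is radial and $m(r):=\rho(B_r)$, then $\phi_\rho$ is a weak solution and
\begin{equation}\label{radial}
\phi_\rho(x)=\int_{|x|}^\infty e(r)\,dr,\qquad e(r):=\frac{m(r)}{\sqrt{m(r)^2+16\pi^2r^4}} .
\end{equation}
\item[(iii)] If $\rho\in L^1(\RT)\cap L^2_{\rm loc}(\RT)$, then $\phi_\rho$ is a weak solution.
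\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\phi$ be a weak solution, $\psi\in X$ and $\tau>0$. The function $\zeta=\operatorname{sgn}(\psi-\phi)(|\psi-\phi|-\tau)_+$ is Lipschitz with compact support, so it is an admissible test function by mollification. The convexity of $\ell$ gives
\[
\int_{\{|\psi-\phi|>\tau\}}\big(\ell(\n\psi)-\ell(\n\phi)\big)dx\ge\int\zeta\,d\rho .
\]
As $\tau\to0$ we obtain $F_\rho(\psi)\le F_\rho(\phi)$.

(ii) By uniqueness $\phi_\rho$ is radial. Put $e=-\phi_\rho'$. If $h$ has bounded support and $|e+h|\le1$, then adding $\int_{|x|}^\infty h$ to $\phi_\rho$ changes $F_\rho$ by
\[
\int_0^\infty\big(hm-4\pi r^2(\ell(e+h)-\ell(e))\big)dr .
\]
Hence, for a.e.\ $r$, $e(r)$ maximizes $s\mapsto sm(r)-4\pi r^2\ell(s)$ on $[-1,1]$. This is \eqref{radial}. The vector field in \eqref{BI} is then $-m(|x|)x/(4\pi|x|^3)$, whose divergence is $-\rho$.

(iii) This is a theorem of Byeon, Ikoma, Malchiodi and Mari \cite{BIMM24}: in $\RT$, the minimizer of $-F_\rho$ is a weak solution whenever $\rho\in L^2_{\rm loc}\cap L^s$ for some $s\in[1,6/5]$. We only need it for bounded $\rho$, a case already treated in \cite{BDP16}.
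\end{proof}

\section{Estimates for the Born-Infeld energy}\label{S3}

\begin{lem}\label{C1}
For finite measures $\rho_1,\rho_2\ge0$,
\begin{equation}\label{stab}
\|\phi_{\rho_1}-\phi_{\rho_2}\|_\infty^2\le C\,|\rho_1-\rho_2|(\RT).
\end{equation}
The functional $u\mapsto\B(u^2)$ is convex and of class $C^1$ on $L^2(\RT)$, with gradient $2\phi_{u^2}u$. Moreover, if $\rho(\RT)=M$, then
\begin{equation}\label{upper}
\B(\rho)\le\B(M\delta_0)=\tfrac23\gamma M^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Adding two instances of \eqref{conc} gives $\|\n(\phi_{\rho_1}-\phi_{\rho_2})\|_2^2\le\int(\phi_{\rho_1}-\phi_{\rho_2})\,d(\rho_1-\rho_2)$. With \eqref{sup}, this proves \eqref{stab}. By definition,
\[
\int\phi_{\rho_1}\,d(\rho_2-\rho_1)\le\B(\rho_2)-\B(\rho_1)\le\int\phi_{\rho_2}\,d(\rho_2-\rho_1).
\]
Together with \eqref{stab}, this gives the $C^1$ property and $\frac{d}{dM}\B(M\delta_0)=\Phi_M(0)=\gamma\sqrt M$. Convexity is clear from \eqref{defB}. Finally, $F_\rho(\psi)=M^{-1}\int F_{M\delta_y}(\psi)\,d\rho(y)\le\B(M\delta_0)$.
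\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
We may take $x=0$ and $M>0$. Let $S=\max\{R,N^{1/3}\}$, $\sigma=N^{1/2}S^{-3/2}\le1$ and $\psi=\sigma(2S-|\cdot|)_+\in X$. Then
\[
\sigma SM\le\int\psi\,d\rho\le N+\sigma^2|B_{2S}|\le35N,
\]
which is \eqref{low1}.

To prove \eqref{low2} we may assume, by monotonicity, that $\rho$ is concentrated on $B_R$. Write $\phi=\phi_\rho$ and $\Phi=\Phi_M(|\cdot|)$. We claim that
\begin{equation}\label{refl}
\phi(z)\le\phi(0)\qquad\text{if }|z|=2R .
\end{equation}
Let $T$ be the reflection exchanging $0$ and $z$. Its fixed plane bounds a half-space $H\supset B_R$. Consider the polarization of $\phi$, equal to $\max\{\phi,\phi\circ T\}$ in $H$ and to $\min\{\phi,\phi\circ T\}$ outside $H$. It lies in $X$, has the same value of $L$ as $\phi$, and is at least $\phi$ on $B_R$. By uniqueness it equals $\phi$, and \eqref{refl} follows.

Suppose now that $\kappa:=\Phi_M(2R)-\phi(0)>0$. Define $\zeta=\kappa$ in $B_{2R}$ and $\zeta=\min\{(\Phi-\phi)_+,\kappa\}$ outside. By \eqref{refl}, $\zeta$ is Lipschitz. The gradients of $\phi+\zeta$ and $\Phi-\zeta$ are those of $\phi$ and $\Phi$, exchanged on the set $\{|x|>2R,\ 0<\Phi-\phi<\kappa\}$. So both functions lie in $X$, and the sum of their values of $L$ is $L(\phi)+L(\Phi)$. Since $\int\zeta\,d\rho=\kappa M=M\zeta(0)$,
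\[
F_\rho(\phi+\zeta)+F_{M\delta_0}(\Phi-\zeta)=F_\rho(\phi)+F_{M\delta_0}(\Phi).
\]
Uniqueness of the maximizers gives $\zeta=0$, a contradiction.
\end{proof}

We shall combine \eqref{low2} with the elementary bound
\begin{equation}\label{Philow}
\Phi_M(r)\ge\int_r^\infty\frac{a\,ds}{(s+\sqrt a)^2}=\frac a{r+\sqrt a}\qquad\text{whenever }0<a\le\frac M{4\pi}.
\end{equation}

For a point charge, $2W=3\B$. The next lemma measures the defect in this identity.

\begin{lem}\label{virial}
Let $u\in L^2_r(\RT)$, $\phi=\phi_{u^2}$ and $\Gamma(u):=2W(u^2)-3\B(u^2)$. Then $|x||\n\phi|\le\phi$ and, for every $R>0$,
\begin{equation}\label{Gam}
\Gamma(u)=-\int(x\cdot\n\phi)\,u^2\,dx\le R\int_{B_R}u^2\,dx+\int_{|x|>R}\phi u^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $H=\sqrt{m^2+16\pi^2r^4}-4\pi r^2$. By \eqref{radial}, $W(u^2)=\int_0^\infty em\,dr$ and $\B(u^2)=\int_0^\infty H\,dr$. A computation gives
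\[
(rH)'=3H-2em+re\,m'.
\]
Since $0\le H\le\min\{m,m^2/(8\pi r^2)\}$, the function $rH$ vanishes at $0$ and at $+\infty$, and the identity in \eqref{Gam} follows. As $m$ is nondecreasing, so is $r^2e(r)$. Hence $\phi(r)\ge r^2e(r)\int_r^\infty s^{-2}ds=re(r)$. This and $e\le1$ give the inequality.
\end{proof}

\section{The radial functional setting}\label{S4}

\begin{proof}[Proof of Theorem \ref{Temb}]
Let $m(S)=\int_{B_S}u^2$. On the annulus $S\le|x|\le2S$, the Cauchy-Schwarz and Hardy inequalities give
\[
u^2\le\frac1S\int_S^{2S}u^2\,dr+2\int_S^{2S}|uu'|\,dr\le CS^{-2}m(2S)^{1/2}\|\n u\|_2 .
\]
Therefore, by \eqref{low1},
\[
\int_{S\le|x|\le2S}|u|^p\,dx\le CS^{2-p}m(2S)^{\frac{p+2}4}N^{\frac{p-2}4}\le CN^{\frac{3p-2}8}\big(S+N^{1/3}\big)^{\frac{p+2}8}S^{2-p}.
\]
For $S=2^iR$ the last term is at most $2^{i(18-7p)/8}$ times its value at $S=R$. Summing over $i\ge0$ proves \eqref{tail}. The right-hand side of \eqref{tail} tends to $0$ as $R\to+\infty$, so compactness follows from the Rellich theorem.
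\end{proof}

Adding $\int_{B_R}|u|^p\le CR^{3-p/2}N^{p/2}$ to \eqref{tail} and choosing $R=N^{-1/3}$, we also get
\begin{equation}\label{small}
\|u\|_p^p\le C\,\NN(u)^{\frac{2p-3}3}\qquad\text{for }u\in\E_r\text{ with }\NN(u)\le1 .
\end{equation}

\begin{lem}\label{conv}
Let $p\in(18/7,6)$, $u_n\in\E_r$ and $\sup_n\NN(u_n)<+\infty$. Along a subsequence, $u_n$ converges to some $u\in\E_r$, weakly in $D^{1,2}$ and strongly in $L^p$, and $\phi_{u_n^2}\to\phi_{u^2}$ uniformly.
\end{lem}

\begin{proof}
By Theorem \ref{Temb} we may assume that $u_n\to u$ weakly in $D^{1,2}$, strongly in $L^p$ and a.e. Fatou's lemma in \eqref{defB} gives $u\in\E_r$. The functions $e_n$ in \eqref{radial} converge pointwise to the function $e$ of $u^2$, and $e_n(r)\le C(1+r)^{-3/2}$ by \eqref{low1}. Hence $e_n\to e$ in $L^1(0,+\infty)$.
\end{proof}

\section{The nonexistence result}\label{S5}

\begin{proof}[Proof of Theorem \ref{Tnon}]
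Let $(u,\phi)$ be a solution. By Proposition \ref{weak}, $\phi=\phi_{u^2}$. Suppose that $u\ne0$, so that $\phi>0$ by \eqref{low2}. Since $\phi$ is bounded and Lipschitz and $p<6$, elliptic regularity shows that $u\in C^2$ and that $u$ vanishes at infinity. After a translation and a change of sign, $u(0)=h:=\|u\|_\infty$. From $\Delta u(0)\le0$ we obtain
\begin{equation}\label{atmax}
h^{p-2}=\omega(1+\kappa^2)\quad\text{for some $\kappa>0$ with}\quad\omega\kappa^2\ge q^2\phi(0).
\end{equation}

We first bound from below the charge near the origin. Let $\mu=\sqrt\omega\,\kappa$. By Kato's inequality, $-\Delta|u|\le\mu^2|u|$. If $y(r)/r$ is the mean of $|u|$ over $\partial B_r$, then $y''+\mu^2y\ge0$ in distributions, and $y(r)/r\to h$ as $r\to0$. On $(0,\pi/\mu)$ the function $y'\sin\mu r-\mu y\cos\mu r$ is nondecreasing and vanishes at $0$. Hence $y/\sin\mu r$ is nondecreasing there, and $y\ge h\mu^{-1}\sin\mu r$. Put
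\[
\theta:=\frac1{p-2}-\frac34,\qquad a:=\frac{\pi}{2}\,\frac{(1+\kappa^2)^{7/2}}{\kappa^{3}} .
\]
Since $2/(p-2)\ge7/2$, Jensen's inequality and \eqref{atmax} give
\[
\frac1{4\pi}\int_{B_{\pi/\mu}}u^2\,dx\ge\int_0^{\pi/\mu}y^2\,dr\ge\frac{\pi h^2}{2\mu^3}\ge\omega^{2\theta}a .
\]

Condition \eqref{qlarge} reads $q^2\min\{\omega^{2\theta+1/2},\omega^\theta\}\ge\omega$. So \eqref{atmax}, \eqref{low2} and \eqref{Philow} yield
\[
\omega\kappa^2\ge\frac{q^2\omega^{2\theta}a}{2\pi\omega^{-1/2}\kappa^{-1}+\omega^\theta\sqrt a}\ge\frac{\omega a}{2\pi\kappa^{-1}+\sqrt a}.
\]
Thus $a\le2\pi\kappa+\kappa^2\sqrt a\le2\pi\kappa+\frac12(\kappa^4+a)$, and therefore
\[
\frac{2a}\pi\le8\kappa+\frac23\kappa^4 .
\]
On the other hand, by Taylor's formula,
\[
\frac{2a}\pi=\kappa^4(1+\kappa^{-2})^{7/2}\ge\kappa^4+\frac72\kappa^2+\frac{35}8+\frac{35}{16}\kappa^{-2}>8\kappa+\frac23\kappa^4,
\]
because $\frac72\kappa^2+\frac72\ge7\kappa$ and $\frac13\kappa^4+\kappa^{-2}>\kappa$. This is a contradiction.
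\end{proof}

\section{Existence of radial solutions}\label{S6}

In this section $p\in(18/7,6)$, and $f(s)$ is either $|s|^{p-2}s$ or $s_+^{p-1}$. For $\omega>0$ and $u\in H^1_r(\RT)$, let $\|u\|_\omega^2:=\|\n u\|_2^2+\omega\|u\|_2^2$, and define the action and the Pohozaev functional by
\begin{align*}
I_\omega(u)&:=\frac12\|u\|_\omega^2+\frac{q^2}2\B(u^2)-\frac1p\int f(u)u\,dx,\\
P_\omega(u)&:=\frac12\|\n u\|_2^2+\frac{3\omega}2\|u\|_2^2+\frac{q^2}2\big(3\B(u^2)+W(u^2)\big)-\frac3p\int f(u)u\,dx .
\end{align*}
By Lemma \ref{C1}, $I_\omega$ is of class $C^1$. Since $\phi_{u^2}$ is radial, a critical point solves $-\Delta u+\omega u+q^2\phi_{u^2}u=f(u)$ in $\RT$. If $f(s)=s_+^{p-1}$, testing with the negative part shows that $u\ge0$. In both cases, by Proposition \ref{weak}, $(u,\phi_{u^2})$ solves \eqref{P}.

The main step is the following bound, which is uniform as the mass vanishes.

\begin{prop}\label{bound}
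Let $\omega_n>0$ and $u_n\in H^1_r(\RT)$ satisfy $I_{\omega_n}(u_n)\le C$, $P_{\omega_n}(u_n)\to0$, and $I'_{\omega_n}(u_n)\to0$ in the norm dual to $\|\cdot\|_{\omega_n}$. Then $N_n:=\|u_n\|_{\omega_n}^2+W(u_n^2)$ is bounded. If $\omega_n=\omega$ for all $n$, then $\{u_n\}$ has a subsequence converging in $H^1(\RT)$.
\end{prop}

\begin{proof}
Suppose that $N_n\to+\infty$, and drop the index $n$. We have the identity
\begin{equation}\label{comb}
\omega\|u\|_2^2+\frac{7p-18}{2p}\int f(u)u\,dx=6I_\omega(u)-\frac72I_\omega'(u)[u]+P_\omega(u)+\frac32q^2\,\Gamma(u).
\end{equation}
From $I'_\omega(u)[u]=o(N)$ we get $\int f(u)u\ge\min\{1,q^2\}N-o(N)$. So \eqref{comb} gives $\Gamma(u)\ge cN$ for large $n$. We show that $\Gamma(u)=o(N)$.

Fix $\sigma\in(0,1/2)$ and let $R=\sigma N^{1/3}$. By \eqref{LBW}, $\NN(u)\le N$. Hence \eqref{low1} and \eqref{tail} give
\[
\int_{B_{2R}}u^2\,dx\le35N^{2/3},\qquad\int_{|x|>R}|u|^p\,dx\le C_\sigma N^{\frac{p+6}{12}}=o(N).
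\]
Let $\chi=\min\{1,(|x|/R-1)_+\}$. By Hardy's inequality, $\|\chi^2u\|_\omega\le CN^{1/2}$. We test $I'_\omega(u)$ with $\chi^2u$ and use $\n u\cdot\n(\chi^2u)\ge-u^2|\n\chi|^2$ to obtain
\[
q^2\int_{|x|>2R}\phi_{u^2}u^2\,dx\le\frac1{R^2}\int_{B_{2R}}u^2\,dx+\int_{|x|>R}|u|^p\,dx+o(N)=o(N).
\]
Lemma \ref{virial}, with radius $2R$, now gives $\Gamma(u)\le70\sigma N+o(N)$. Since $\sigma$ is arbitrary, we have a contradiction.

If $\omega_n=\omega$, we may assume that $u_n\to u$ weakly in $H^1$ and strongly in $L^p$. The gradient of the convex functional $\B(u^2)$ is monotone, so
\[
\|u_n-u\|_\omega^2\le\big(I'_\omega(u_n)-I'_\omega(u)\big)[u_n-u]+\int\big(f(u_n)-f(u)\big)(u_n-u)\,dx\to0 .\qedhere
\]
\end{proof}

To produce such sequences we add a dilation variable, following Jeanjean \cite{J97} and Hirata, Ikoma and Tanaka \cite{HIT10}. Let $D^n$ be the closed unit ball of $\R^n$.

\begin{lem}\label{minimax}
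Let $\omega>0$, let $g_0:\partial D^n\to H^1_r(\RT)$ be continuous, and let $\mathcal G$ be the family of its continuous extensions to $D^n$. If $f$ is odd, assume that $g_0$ is odd and admit only odd extensions. If
\[
c_\omega:=\inf_{g\in\mathcal G}\max_{D^n}I_\omega\circ g>\max_{\partial D^n}I_\omega\circ g_0,
\]
then $I_\omega$ has a critical point $u$ with $I_\omega(u)=c_\omega$ and $P_\omega(u)=0$.
\end{lem}

\begin{proof}
By \eqref{scal}, $\B(u^2(e^{-\tau}\cdot))=e^{3\tau}\B(e^\tau u^2)$. Hence $\tilde I(\tau,u):=I_\omega(u(e^{-\tau}\cdot))$ is $C^1$ on $\R\times H^1_r$, and $\partial_\tau\tilde I(\tau,u)=P_\omega(u(e^{-\tau}\cdot))$. Consider the continuous maps $(\tau,g):D^n\to\R\times H^1_r$ equal to $(0,g_0)$ on $\partial D^n$, with $\tau$ even and $g$ odd when $f$ is odd. Their minimax level for $\tilde I$ is again $c_\omega$.

The general minimax principle \cite[Theorem 2.8]{W96} (see \cite[Section 4]{HIT10} for the symmetric version) associates with any minimizing sequence of maps a Palais-Smale sequence at this level, whose distance from their images tends to $0$. Applied to maps of the form $(0,g_j)$, it gives a Palais-Smale sequence $(\tau_j,\tilde u_j)$ with $\tau_j\to0$. The functions $\tilde u_j(e^{-\tau_j}\cdot)$ satisfy the assumptions of Proposition \ref{bound}, and a subsequence converges to the required point.
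\end{proof}

\begin{proof}[Proof of Theorem \ref{Trad}]
Put $\omega_0=\omega+1$. We consider $I_\mu$ for $\mu\in(0,\omega_0]$. By \eqref{upper}, the functions \eqref{ut} satisfy
\begin{equation}\label{down}
I_\mu(u_t)\le t^6\Big(\frac12\|\n u\|_2^2+\frac{q^2\gamma}3\|u\|_2^3\Big)+\frac{\omega_0t^4}2\|u\|_2^2-\frac{t^{7p/2-3}}p\int f(u)u\,dx,
\end{equation}
and $7p/2-3>6$.

Let $f$ be odd and fix $K>0$. Choose $N$ with $\frac12\min\{1,q^2\}N\ge K+1$, and a sequence $\{\zeta_i\}\subset C_c^\infty$ dense in $L^{6/5}$. By Lemma \ref{conv} there is $n$ such that $\|u\|_p\le1$ whenever $u\in\E_r$, $\NN(u)\le N$ and $\int u\zeta_i=0$ for all $i<n$. Identify $\partial D^n$ with the unit sphere of an $n$-dimensional subspace of $H^1_r$, and let $g_0(u)=u_t$. For $t$ large, $\NN\circ g_0>N$ and, by \eqref{down}, $I_{\omega_0}\circ g_0<0$.

For $g\in\mathcal G$, the set $\{\NN\circ g<N\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^n$. By the Borsuk-Ulam theorem, its boundary contains a point $z$ with $\int g(z)\zeta_i=0$ for all $i<n$. At this point $I_\mu(g(z))\ge K$. Hence
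\begin{equation}\label{levels}
K\le c_\mu\le c_{\omega_0}\qquad\text{for all }\mu\in(0,\omega_0].
\end{equation}
Let $u^\mu$ be the critical point given by Lemma \ref{minimax}. Since $\B\le W$,
\[
K\le I_\mu(u^\mu)-\tfrac12I'_\mu(u^\mu)[u^\mu]\le\|u^\mu\|_p^p .
\]
If $\omega>0$, take $\mu=\omega$. If $\omega=0$, let $\mu\to0$. By \eqref{levels} and Proposition \ref{bound}, $\NN(u^\mu)$ stays bounded. Lemma \ref{conv} allows us to pass to the limit in the first equation, and Proposition \ref{weak}(ii) gives the second. In either case we obtain a radial solution with $\|u\|_p^p\ge K$, and $K$ is arbitrary.

Now let $f(s)=s_+^{p-1}$ and $n=1$. Take $g_0(-1)=0$ and $g_0(1)=u_t$, with $u\ge0$, $u\ne0$ and $t$ large. For $\omega>0$ the Sobolev inequality gives $c_\omega>0$. For $p>3$, \eqref{small} gives $I_\mu(u)\ge c\,\NN(u)$ when $\NN(u)$ is small, uniformly in $\mu$, so \eqref{levels} holds for some $K>0$. The argument above yields a nontrivial solution $u\ge0$, which is positive by the strong maximum principle.

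Finally, let $\omega>0$ and let $f$ be odd. For a radial solution $(u,\phi)$, the function $x\cdot\n\phi$ is bounded by Lemma \ref{virial}. The classical Pohozaev identity for the first equation therefore applies, and by \eqref{Gam} it reads $P_\omega(u)=0$. Also, $\|u\|_\omega^2\le\|u\|_p^p\le C\|u\|_\omega^p$, so nontrivial solutions stay away from $0$. By Proposition \ref{bound}, a sequence minimizing $I_\omega$ among nontrivial radial solutions has a subsequence converging to a minimizer.
\end{proof}

\section{Existence of nonradial solutions}\label{S7}

Let $p\in(18/7,6)$ and $f(s)=s_+^{p-1}$. Since $p-2>1/2$, the derivative $f'$ is $\frac12$-H\"older continuous on bounded sets. With $\lambda=\lambda_k$, put
\[
m_0:=\|Q\|_2^2,\qquad\eps:=q^2\lambda^{-3/2},\qquad\beta:=\lambda^{\frac2{p-2}-\frac12},\qquad M:=\beta km_0 .
\]
The number $\eps$ is a constant multiple of $k^{-3(p-2)/(7p-18)}$, and $3(p-2)/(7p-18)>1/2$. So the choice of $\lambda_k$ gives
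\begin{equation}\label{param}
\eps\gamma\sqrt M=1,\qquad\text{and}\qquad\eps k^{1/3}\to0,\quad\omega/\lambda\to0\quad\text{as }k\to+\infty .
\end{equation}
By \eqref{scal} and Proposition \ref{weak}(iii), $u=\lambda^{1/(p-2)}v(\sqrt\lambda\,\cdot)$ yields a solution of \eqref{P} if $v\in H^1(\RT)$ is a positive solution of
\begin{equation}\label{resc}
-\Delta v+\big(\omega/\lambda+\eps\phi_{\beta v^2}\big)v=f(v).
\end{equation}
The expected potential is
\[
V_0(x):=\eps\Phi_M(|x|)=\Phi_{\gamma^{-2}}(\eps|x|),
\]
which is $\eps$-Lipschitz and has maximum $V_0(0)=1$. By \eqref{Philow} with $a=1/(8\eps^2)$,
\begin{equation}\label{far}
V_0(x)\ge\eps\Phi_{M/2}\Big(2|x|+\frac2\eps\Big)\ge\frac1{20(1+\eps|x|)} .
\end{equation}

We recall that $Q+|\n Q|\le Ce^{-|x|}$, and that $\mathcal L=-\Delta+1-f'(Q)$ has Morse index one and kernel spanned by $\partial_1Q,\partial_2Q,\partial_3Q$ \cite{W85,K89}. Since $\mathcal LQ=-(p-2)Q^{p-1}$, the form of $\mathcal L$ is coercive on the $L^2$-orthogonal complement of $Q^{p-1}$ and the $\partial_iQ$. Approximating large multiples of $Q^{p-1}$ and $Q$, we find radial functions $Z_0,\zeta\in C_c^\infty(B_{d_0})$ such that, with $Z_i=\partial_i\zeta$ for $i=1,2,3$,
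\begin{equation}\label{coer}
\langle\mathcal L\xi,\xi\rangle+\sum_{i=0}^3(\xi,Z_i)^2\ge c\|\xi\|_{H^1}^2\qquad\text{for all }\xi\in H^1(\RT).
\end{equation}
Let $Q_t$ be as in \eqref{ut}. At $t=1$ we have $\frac d{dt}(Q_t,Q^{p-1})=(\frac72-\frac3p)\|Q\|_p^p$. So we may also require
\begin{equation}\label{trans}
\tfrac d{dt}(Q_t,Z_0)\big|_{t=1}>0,\qquad(Q,\partial_lZ_i)=-c_0\delta_{il}\quad(1\le i,l\le3),\qquad\int_{B_{d_0}}Q^2\,dx\ge\tfrac34m_0,
\end{equation}
with $c_0>0$. Define
\[
h(t):=\tfrac12\|\n Q_t\|_2^2-\tfrac1p\|Q_t\|_p^p,\qquad h_1(t):=h(t)+\tfrac12m_0t^4,\qquad h_2(t):=h(t)+\tfrac13m_0t^6 .
\]
The equation for $Q$ gives $h_2'(1)=h_1'(1)=0$. Moreover $h_2$ has the form $c_1t^6-c_2t^{7p/2-3}$, and $h_1\le h_2+m_0/6$ with equality at $t=1$. Hence both $h_1$ and $h_2$ have a strict global maximum at $t=1$.

Let $\eta>0$ be small, and let $k$ be so large that $\eps\le\eta^2$ and $\omega/\lambda\le\eta$. From now on, the constants and the required smallness of $\eta$ depend only on $p$. A \emph{configuration with $n$ bumps} is a collection $\Lambda=(\psi,(x_j,t_j)_{j\le n})$ such that
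\begin{gather}
\psi\in X,\qquad\|\eps\psi-V_0\|_\infty\le2\eta,\qquad\eps\psi(x)\ge\frac1{40(1+\eps|x|)},\label{A1}\\
|x_j|\le\eta/\eps,\qquad|x_i-x_j|\ge2/\eta\ \ (i\ne j),\qquad|t_j-1|\le\eta .\label{A2}
\end{gather}
For $n\ge1$ we associate with it
\[
V:=\omega/\lambda+\eps\psi,\qquad U:=\sum_jQ(\cdot-x_j),\qquad Z_{ij}:=Z_i(\cdot-x_j),\qquad d(x):=\min_j|x-x_j| .
\]
We use the weight $b(x):=(1+\eps^2|x|^2)^{-1}\in L^2(\RT)$ and the norms
\[
\|\xi\|_*:=\|\xi/b\|_\infty,\qquad\|E\|_{**}:=\|E/b^{3/2}\|_\infty,\qquad\|\xi\|_V^2:=\int(|\n\xi|^2+V\xi^2)\,dx .
\]
Let $H_V$ be the space of $\xi\in D^{1,2}$ with $\|\xi\|_V<+\infty$. From \eqref{A1}, \eqref{A2} and $1+\eps|x|\le2+d(x)$, we get
\begin{equation}\label{el1}
|V-1|\le4\eta+\eps d,\qquad\tfrac1{60}b^{1/2}\le V\le2,\qquad U\le Ce^{-d/2},\qquad e^{-d/8}\le Cb^{3/2}.
\end{equation}
If $x_j$ is a nearest centre to $x$, then the other centres are at distance at least $\max\{1/\eta,d(x)\}$ from $x$. Thus
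\begin{equation}\label{el2}
0\le U(x)-Q(x-x_j)\le C\eta\,e^{-d(x)/4}.
\end{equation}
By \eqref{el1} there is a constant $d_1\ge d_0$ such that $f'(U)\le V/2$ where $d\ge d_1$.

\begin{lem}\label{linear}
The operator $\mathcal A\xi:=-\Delta\xi+(V-f'(U))\xi+\sum_{i,j}(\xi,Z_{ij})Z_{ij}$ satisfies $\langle\mathcal A\xi,\xi\rangle\ge c\|\xi\|_V^2$ on $H_V$. If $\|E\|_{**}<+\infty$, the solution $\xi\in H_V$ of $\mathcal A\xi=E$ satisfies $\|\xi\|_*\le C\|E\|_{**}$.
\end{lem}

\begin{proof}
Take smooth functions with $\sum_{j=0}^n\chi_j^2=1$ and $|\n\chi_j|\le C\eta$, where, for $j\ge1$, $\chi_j$ is supported in $B_{1/\eta}(x_j)$ and equals $1$ on $B_{1/(2\eta)}(x_j)$. Then
\[
\langle\mathcal A\xi,\xi\rangle\ge\sum_{j=0}^n\langle\mathcal A(\chi_j\xi),\chi_j\xi\rangle-C\eta^2\|\xi\|_V^2 .
\]
On $B_{1/\eta}(x_j)$ we have $|V-1|+|f'(U)-f'(Q(\cdot-x_j))|\le C\eta^{1/2}$, so \eqref{coer} applies to the terms with $j\ge1$. On the support of $\chi_0$ we have $f'(U)\le V/2$. Each term of the sum is therefore at least $c\|\chi_j\xi\|_V^2$, and coercivity follows.

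Since $b^{3/2}\in L^{6/5}\cap L^\infty$, the solution $\xi$ exists, is of class $C^1$ and vanishes at infinity. From $|\Delta b|\le6\eps^2b^2$ we get $-\Delta b+\frac12Vb\ge cb^{3/2}$. The maximum principle in $\{d>d_1\}$ gives
\begin{equation}\label{mp}
\|\xi\|_*\le C\Big(\|E\|_{**}+\max_{\{d\le d_1\}}|\xi|\Big).
\end{equation}
If the asserted estimate failed, there would be a sequence with $\eta\to0$, $\|\xi\|_*=1$ and $\|E\|_{**}\to0$. By \eqref{mp}, $|\xi|\ge c$ at a point within distance $d_1$ of some $x_j$. By elliptic estimates, a subsequence of $\xi(\cdot+x_j)$ converges locally uniformly to a bounded nonzero solution of $\mathcal L\xi+\sum_i(\xi,Z_i)Z_i=0$. By the maximum principle this solution decays exponentially, so it belongs to $H^1$. This contradicts \eqref{coer}.
\end{proof}

For a configuration $\Lambda$ and $v\in H^1(\RT)$, define
\begin{gather*}
J_V(v):=\tfrac12\|v\|_V^2-\tfrac1p\|v_+\|_p^p,\qquad\alpha_{ij}(v):=\big(v-Q_{t_j}(\cdot-x_j),Z_{ij}\big),\\
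\Psi_\Lambda(v):=J_V(v)+\frac12\sum_{i,j}\alpha_{ij}(v)^2,\qquad\mathcal C_\Lambda:=\{v\in H^1(\RT):\|v-U\|_*\le r_0\}.
\end{gather*}

\begin{lem}\label{red}
There is $r_0\in(0,1)$, independent of $\eta$, such that
\begin{equation}\label{convex}
\Psi_\Lambda(\tilde v)\ge\Psi_\Lambda(v)+\Psi_\Lambda'(v)[\tilde v-v]+c\|\tilde v-v\|_V^2\qquad\text{for }v,\tilde v\in\mathcal C_\Lambda .
\end{equation}
Moreover, $\Psi_\Lambda$ has a unique critical point $v_\Lambda$ in $\mathcal C_\Lambda$. It minimizes $\Psi_\Lambda$ on $\mathcal C_\Lambda$, and $\|v_\Lambda-U\|_*\le C\eta\le r_0/4$.
\end{lem}

\begin{proof}
If $\|v-U\|_*\le r_0$, then $|f'(v)-f'(U)|\le Cr_0^{1/2}b^{1/2}\le Cr_0^{1/2}V$. For $r_0$ small, \eqref{convex} follows from Lemma \ref{linear}. The equation $\Psi_\Lambda'(U+\xi)=0$ reads $\mathcal A\xi=R(\xi)-E$, where
\begin{align*}
R(\xi)&=f(U+\xi)-f(U)-f'(U)\xi,\\
E&=(V-1)U+\sum_jf(Q(\cdot-x_j))-f(U)+\sum_{i,j}\alpha_{ij}(U)Z_{ij}.
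\end{align*}
By \eqref{el1}, \eqref{el2} and $|Q_{t_j}-Q|\le C\eta e^{-|x|/2}$, we have $\|E\|_{**}\le C\eta$. On the ball $\|\xi\|_*\le r_0$ we have $\|R(\xi_1)-R(\xi_2)\|_{**}\le Cr_0^{1/2}\|\xi_1-\xi_2\|_*$. Choosing first $r_0$ and then $\eta$ small, the contraction principle gives a solution with $\|\xi\|_*\le C\eta$. It lies in $H^1$ because $b\in L^2$. Uniqueness and minimality follow from \eqref{convex}.
\end{proof}

Set $G(\Lambda):=\Psi_\Lambda(v_\Lambda)$. For $n=0$, set $U=v_\Lambda=0$ and $G(\Lambda)=0$. We now estimate the contribution of one bump, with errors that do not depend on $n$.

\begin{lem}\label{one}
Let $\Lambda'$ be obtained from $\Lambda$ by deleting $(x_n,t_n)$. Then
\begin{equation}\label{remove}
G(\Lambda)\le G(\Lambda')+h(t_n)+\tfrac12m_0t_n^4V(x_n)+C\eps-\frac18\sum_{j<n}\int_{B_{d_0}(x_j)}Q_{t_n}^2(x-x_n)\,dx .
\end{equation}
If $t_n=1$, $D\ge2/\eta$, and $|x_j-x_n|\ge D$ for all $j<n$, then
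\begin{equation}\label{insert}
G(\Lambda)\ge G(\Lambda')+h_1(1)-C\big(|V(x_n)-1|+\eps+D^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
Write $v'=v_{\Lambda'}$, $T=Q_{t_n}(\cdot-x_n)$ and $w=\min\{v',T\}$. We have $\|w\|_*\le C\eta$. Indeed, $v'\ge-C\eta b$ everywhere, $v'\le C\eta b$ in $B_{1/\eta}(x_n)$, and $T\le C\eta b$ outside that ball. Hence $\bar v:=\max\{v',T\}=v'+T-w$ belongs to $\mathcal C_\Lambda$.

For $\eta$ small, $\bar v=T$ on $B_{d_0}(x_n)$, while $\bar v=v'$ and $w=T$ on $B_{d_0}(x_j)$ for $j<n$. Therefore
\[
G(\Lambda)\le\Psi_\Lambda(\bar v)=G(\Lambda')+J_V(T)-J_V(w).
\]
Since $w_+^{p-2}\le C\eta^{1/2}b^{1/2}\le V/2$, we have $J_V(w)\ge\frac14\int Vw^2$. Since $V$ is $\eps$-Lipschitz, $J_V(T)\le h(t_n)+\frac12m_0t_n^4V(x_n)+C\eps$. This proves \eqref{remove}.

For \eqref{insert}, let $\delta=|V(x_n)-1|+\eps+D^{-1}$ and $D'=\min\{D/2,1/(4\eps)\}$. In $B_{D'}(x_n)$ we have $V\ge1/2$, $|v'|\le C\eta$, and $Z_{ij}=0$ for $j<n$. So $-\Delta|v'|+\frac14|v'|\le0$ there. Comparison with $\sum_l\cosh((x-x_n)_l/2)$ gives $|v'|\le Ce^{-cD'}$ in $B_{D'/4}(x_n)$. Consequently
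\begin{equation}\label{cross}
\int\big(\min\{|v'|,T\}+|V-1|T\big)dx+\sum_i|(v',Z_{in})|+\sum_{i,\,j<n}|(T,Z_{ij})|\le C\delta .
\end{equation}
The function $v_0=v'+T$ belongs to $\mathcal C_\Lambda$, and the equations for $v'$ and $Q$ give
\[
\Psi_\Lambda'(v_0)=(V-1)T-\big(f(v_0)-f(v')-f(T)\big)+\sum_i(v',Z_{in})Z_{in}+\sum_{i,\,j<n}(T,Z_{ij})Z_{ij}.
\]
On bounded sets, $|f(s+t)-f(s)-f(t)|\le C\min\{|s|,|t|\}$, and the same holds for $s_+^p$ in place of $f$. Thus $\|\Psi'_\Lambda(v_0)\|_1\le C\delta$ by \eqref{cross}. Expanding $\Psi_\Lambda(v_0)$, and using also $|\Delta T|\le CT$ and $|\alpha_{ij}(v')|\le C$, we find in the same way
\[
|\Psi_\Lambda(v_0)-G(\Lambda')-h_1(1)|\le C\delta .
\]
Since $\|v_\Lambda-v_0\|_\infty\le2$, inequality \eqref{convex} yields \eqref{insert}.
\end{proof}

We now maximize
\[
\mathcal F(\Lambda):=G(\Lambda)-\frac\eps{2\beta}L(\psi)
\]
over all configurations with $k$ bumps. In what follows, $o(1)$ refers to $k\to+\infty$ with $\eta$ fixed.

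\begin{lem}\label{interior}
The maximum of $\mathcal F$ is attained. For every maximizer there is a point $y$ with $|y|\le\eta/\eps$ such that
\begin{equation}\label{close}
\|\eps\psi-V_0(\cdot-y)\|_\infty=o(1)
\end{equation}
and
\begin{equation}\label{slack}
\max_j|t_j-1|=o(1),\qquad\eps\max_j|x_j-y|=o(1),\qquad\min_{i\ne j}|x_i-x_j|\to+\infty .
\end{equation}
\end{lem}

\begin{proof}
We start by observing that there is always room for one more bump. Let $\sigma:=(\eps k^{1/3})^{1/2}$, which is $o(1)$ by \eqref{param}. If $|y|\le\eta/\eps$, the set $B_{\sigma/\eps}(y)\cap B_{\eta/\eps}$ contains a ball of radius $k^{1/3}/(2\sigma)$. Comparing volumes, we see that, given at most $k$ points $x_j$, there is $z$ with
\begin{equation}\label{room}
|z|\le\eta/\eps,\qquad\eps|z-y|\le\sigma,\qquad\min_j|z-x_j|\ge\frac1{3\sigma}.
\end{equation}
Take $\psi=\Phi_M(|\cdot|)$, which satisfies \eqref{A1} by \eqref{far}. Insert $k$ bumps with $t_j=1$, one at a time, using \eqref{room} with $y=0$. By \eqref{upper}, $L(\psi)=\frac13\gamma M^{3/2}$, so $\frac\eps{2\beta}L(\psi)=km_0/6$. Hence \eqref{insert} gives
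\begin{equation}\label{Flow}
\sup\mathcal F\ge k\big(h_2(1)-o(1)\big).
\end{equation}

For fixed $k$, $G$ is bounded above by \eqref{remove}, so $L(\psi)$ is bounded along a maximizing sequence $\Lambda_\nu$. A subsequence converges to a configuration $\Lambda$, with the functions $\psi$ converging weakly and locally uniformly. For large $\nu$ we have $v_\Lambda\in\mathcal C_{\Lambda_\nu}$, so $G(\Lambda_\nu)\le\Psi_{\Lambda_\nu}(v_\Lambda)\to G(\Lambda)$. As $L$ is weakly lower semicontinuous, $\Lambda$ is a maximizer.

Let $\Lambda$ be any maximizer. We apply \eqref{remove} $k$ times, and then \eqref{conc} and \eqref{upper} to the point charges $t_j^4M\delta_{x_j}$. Using \eqref{param}, we obtain
\begin{align*}
\mathcal F(\Lambda)&\le\sum_j\Big(h(t_j)+\frac\eps{2\beta k}\big(t_j^4M\psi(x_j)-L(\psi)\big)+o(1)\Big)\\
&\le\sum_j\Big(h_2(t_j)-\frac{m_0\gamma^2}4\,\eps^3\big\|\n\big(\psi-\Phi_{t_j^4M}(|\cdot-x_j|)\big)\big\|_2^2+o(1)\Big).
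\end{align*}
By \eqref{Flow}, at least one term of the last sum is at least $h_2(1)-o(1)$. For that index, $t_j=1+o(1)$ and the gradient term is $o(1)$. Then \eqref{sup} and \eqref{stab} give \eqref{close} with $y=x_j$.

Now fix any index $n$ and replace $(x_n,t_n)$ by $(z,1)$, with $z$ as in \eqref{room}. This cannot increase $G$, and $V(z)=1+o(1)$ by \eqref{close}. Combining \eqref{remove} and \eqref{insert}, we get, uniformly in $n$,
\[
\big(h_1(1)-h_1(t_n)\big)+\tfrac12m_0t_n^4\big(1-V_0(x_n-y)\big)+\frac18\sum_{j\ne n}\int_{B_{d_0}(x_j)}Q_{t_n}^2(x-x_n)\,dx\le o(1).
\]
The three terms are nonnegative, so each is $o(1)$. This gives the three assertions in \eqref{slack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbump}]
Fix $\eta$ small and $k$ large. Let $\Lambda$ be a maximizer and $v=v_\Lambda$.

Consider a segment of configurations $\Lambda_\tau$, $0\le\tau\le\tau_0$, starting at $\Lambda$, and write $v_\tau=v_{\Lambda_\tau}$. For small $\tau$ we have $v_\tau\in\mathcal C_\Lambda$ and $v\in\mathcal C_{\Lambda_\tau}$. As $\tau\to0$, the difference $\Psi_{\Lambda_\tau}-\Psi_\Lambda$ tends to $0$ uniformly on $\mathcal C_\Lambda$. By minimality, $\Psi_\Lambda(v_\tau)\to G(\Lambda)$. Then \eqref{convex} and $|v_\tau|\le Cb$ give $v_\tau\to v$ in $L^2(\RT)$. Moreover, $\mathcal F(\Lambda_\tau)\le\mathcal F(\Lambda)$ and $G(\Lambda)\le\Psi_\Lambda(v_\tau)$ imply
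\begin{equation}\label{var}
\Psi_{\Lambda_\tau}(v_\tau)-\Psi_\Lambda(v_\tau)\le\frac\eps{2\beta}\big(L(\psi_\tau)-L(\psi)\big).
\end{equation}

We first identify the potential. Let $\phi=\phi_{\beta v^2}$. By \eqref{trans} and Lemma \ref{red}, the charge $\beta v^2$ has mass at least $M/2$ in $B_{1/\eps}$. Hence \eqref{low2} and \eqref{far} give
\begin{equation}\label{farphi}
\eps\phi(x)\ge\frac1{20(1+\eps|x|)} .
\end{equation}
By \eqref{close}, $\|\eps\psi-V_0\|_\infty\le\eta+o(1)<2\eta$. So $\psi_\tau=\psi+\tau(\phi-\psi)$ satisfies \eqref{A1} for small $\tau$. We divide \eqref{var} by $\tau$, use the convexity of $L$ and let $\tau\to0$. The result is
\[
\int(\phi-\psi)\beta v^2\,dx\le L(\phi)-L(\psi).
\]
Thus $\psi$ maximizes $F_{\beta v^2}$, that is, $\psi=\phi$.

Next we translate $\psi$, the centres and $v$ by $-y$. By \eqref{close}, \eqref{slack} and \eqref{farphi}, we obtain a configuration in which all the inequalities \eqref{A2} are strict. The translation changes $b$ by a factor at most $2$, so the translate of $v$ is the critical point of Lemma \ref{red} for the new configuration. The latter is therefore again a maximizer, and we keep the same notation for it.

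We may now vary each $t_j$ and each $x_j$ in both directions. By \eqref{var}, the partial derivatives of $\frac12\sum\alpha_{ij}(v)^2$ with respect to these parameters vanish, with $v$ held fixed. Since $(Q_t,Z_i)=0$ for $i\ge1$, this means
\[
\alpha_{0j}(v)\,\tfrac d{dt}(Q_t,Z_0)\big|_{t=t_j}=0,\qquad\sum_{i=0}^3\alpha_{ij}(v)\,\big(v(\cdot+x_j),\partial_lZ_i\big)=0\quad(l=1,2,3).
\]
We have $|v(\cdot+x_j)-Q|\le C\eta$ on $B_{d_0}$. So \eqref{trans} gives $\alpha_{ij}(v)=0$ for all $i$ and $j$. Hence $J_V'(v)=0$, and $v$ solves \eqref{resc}. Testing with its negative part and applying the strong maximum principle, we get $v>0$.

Finally, suppose that $v$ is radial about a point $z$. One of $x_1,x_2$, say $x_1$, is at distance at least $1/\eta$ from $z$. The sphere centred at $z$ through $x_1$ then contains a point $x$ with $|x-x_1|=1/\eta$. There $v(x)\le C\eta$, whereas $v(x_1)\ge Q(0)-C\eta$, a contradiction.

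We have found, for every small $\eta$ and every $k\ge k_\eta$, a nonradial positive solution of \eqref{resc} with $\|v-U\|_\infty\le C\eta$ and $|x_i-x_j|\ge2/\eta$. Letting $\eta\to0$ slowly as $k\to+\infty$ completes the proof.
\end{proof}

\end{document}
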